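\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate}

\renewcommand{\L}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Linf}{\L_{\omega_1 \omega}}
\newcommand{\ock}{\omega_1^{\mathrm{CK}}}
\newcommand{\PC}{\mathrm{PC}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}
\newtheorem*{problem}{Problem}

\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{claim}{Claim}[theorem]

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Infinitary axioms of pseudo-elementary classes]{On the complexity of the infinitary axioms of a pseudo-elementary class}
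\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Boney, Csima, Day and Harrison-Trainor showed that a pseudo-elementary class which is definable in $\Linf$ can be defined without infinite disjunctions. They left open whether the definition can be taken computable when the class comes from a single first-order sentence. We show that it cannot. There is a counterexample consisting of linear orders which has only two countable members and has no infinitary axiom of quantifier rank at most $\ock$. We also determine which classes do have such a computable definition, and we find the exact bound on the complexity of the axioms needed in general. The main tool is a characterization of the sets of countable structures which are cut out by pseudo-elementary classes.
\end{abstract}

\maketitle

\section{Introduction}

Let $\L$ be a finite relational language. A class $\K$ of $\L$-structures is a \emph{$\PC$ class} if it consists of the reducts of the models of one first-order sentence in a larger language. It is a \emph{$\PC'$ class} if the larger language contains a unary predicate $U$, and $\K$ consists of the $\L$-structures induced on $U$ in the models of the sentence. Thus every $\PC$ class is $\PC'$. If a countable theory is allowed in place of the sentence, one speaks of a \emph{$\PC_\Delta$ class}. All of these are called \emph{pseudo-elementary}. A second way to go beyond first-order logic is to allow countable conjunctions and disjunctions: we say that $\K$ is \emph{$\Linf$-elementary} if it is the class of all models, of any cardinality, of a sentence of $\Linf$.

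Neither method subsumes the other. Ill-founded linear orders form a $\PC$ class which is not $\Linf$-elementary, and connected graphs form an $\Linf$-elementary class which is not pseudo-elementary. The classes which can be defined in both ways, such as that of disconnected graphs, were studied by Boney, Csima, Day and Harrison-Trainor in \cite{bcdh}. Call \emph{$\bigwedge$-formula} any formula built from finitary quantifier-free formulas using $\exists$, $\forall$ and countable conjunctions. Their main theorem says that a class is both $\PC_\Delta$ and $\Linf$-elementary if and only if it is axiomatized by a $\bigwedge$-sentence. They also proved that every \emph{computable} $\bigwedge$-sentence defines a $\PC'$ class, and left open the converse.

\begin{problem}
Suppose that $\K$ is both $\PC'$ and $\Linf$-elementary. Is $\K$ axiomatized by a computable $\bigwedge$-sentence?
\end{problem}

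There is a natural reason to expect a positive answer. By the work of Svenonius \cite{svenonius} and Vaught \cite{vaught1}, the sentence defining $\K$ effectively generates a transfinite sequence of $\bigwedge$-sentences, and one of them axiomatizes $\K$. The issue is whether this happens at a computable stage.

We will show that the answer is negative. Theorem \ref{theorcounter} gives an $\Linf$-elementary $\PC$ class of linear orders which has exactly two countable members up to isomorphism, and which is not axiomatized by any infinitary sentence of quantifier rank at most $\ock$, the first noncomputable ordinal. So it does not help to allow disjunctions, or arbitrary sets of computable sentences. The number two is optimal (Corollary \ref{corone}).

The example comes from a general description of what a first-order sentence with auxiliary symbols can express about countable structures. Let $\Mod(\L)$ be the space of $\L$-structures with domain $\omega$, and call $\K \cap \Mod(\L)$ the \emph{trace} of $\K$. The trace of a $\PC'$ class is subject to two well-known restrictions: it is (lightface) $\Sigma^1_1$, and by the results of Barwise--Schlipf \cite{barwiseschlipf} and Ressayre \cite{ressayre} it contains all recursively saturated models in $\Mod(\L)$ of the first-order theory of the class. Theorem \ref{theortraces} shows that there are no further restrictions, and that a Borel set satisfying them is the trace of an $\Linf$-elementary $\PC$ class.

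We also obtain the correct replacements for a positive answer. An $\Linf$-elementary $\PC'$ class has a computable $\bigwedge$-axiom exactly when its trace is $\Delta^1_1$ (Theorem \ref{theoreffective}). In general, the supremum of the levels of $\Linf$ needed to axiomatize such classes is the ordinal $\gamma^1_2$ of Kechris, Marker and Sami \cite{kms}, which lies above all $\Delta^1_2$ ordinals (Theorem \ref{theorbound}). Finally, there is a single first-order sentence for which the existence of an infinitary axiom for its $\PC$ class is independent of ZFC (Corollary \ref{corindependent}).

Section \ref{sectiongames} collects the facts about game sentences that we need. Section \ref{sectionmain} contains the characterization of traces and the solution of the Problem, and Section \ref{sectionrank} deals with noncomputable axioms.

Structures are nonempty, and ``countable'' includes ``finite''. We use basic effective descriptive set theory as in \cite{mosch}, and computable infinitary formulas as in \cite{ashknight}. We will often use the Lopez-Escobar theorem \cite[Theorem 16.8]{kechris}, by which the traces of $\Linf$-elementary classes are exactly the Borel subsets of $\Mod(\L)$ which are invariant under isomorphism. By the L\"owenheim--Skolem theorem, two $\Linf$-sentences with the same countable models are equivalent.

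\section{Game sentences and their approximations}\label{sectiongames}

The material of this section goes back to Svenonius \cite{svenonius} and Vaught \cite{vaught1}. We include proofs because we need versions which are effective, involve no infinite disjunctions, and apply to structures of all cardinalities.

\begin{defin}
A \emph{game sentence} is a computable sequence $\Gamma = \langle \psi_n \mid n \in \omega \rangle$ of first-order $\L$-formulas, where the free variables of $\psi_n$ are among $x_0,y_0, \dotsc, x_{n-1},y_{n-1}$. In the associated game on a structure $M$, at round $n$ player I chooses $a_n \in M$ and then player II chooses $b_n \in M$. Player II wins if $M \models \psi_n(a_0,b_0, \dotsc, a_{n-1},b_{n-1})$ for all $n$. We write $M \models \Gamma$ if II has a winning strategy.
\end{defin}

The game is closed for II, so it is determined. A \emph{position} is a sequence of moves consisting of $n$ complete rounds, for some $n$, and it is \emph{legal} if it satisfies $\psi_0, \dotsc, \psi_n$. For $\alpha < \omega_1$ define recursively
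\[ \Gamma^\alpha_n \; = \; \bigwedge_{i \leq n} \psi_i \; \wedge \; \bigwedge_{\beta < \alpha} \forall x_n \exists y_n \, \Gamma^\beta_{n+1}, \]
and put $\Gamma^\alpha = \Gamma^\alpha_0$. These formulas get stronger as $\alpha$ increases, and they are first-order for finite $\alpha$. Writing each $\psi_i$ in prenex form, we see that $\Gamma^\alpha$ is a $\bigwedge$-sentence. By effective transfinite recursion, it is a computable one if $\alpha < \ock$.

Recall that $M$ is \emph{recursively saturated} if it realizes every computably enumerable (c.e.) set of formulas, in one free variable and with finitely many parameters, which is finitely satisfiable in $M$. Finite structures are recursively saturated, and every countable structure has a countable recursively saturated elementary extension.

\begin{lemma}\label{lemmabasic}
Let $\Gamma$ be a game sentence.
\begin{enumerate}[(a)]
\item If $M \models \Gamma$ then $M \models \Gamma^\alpha$ for all $\alpha < \omega_1$.
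\item If $M$ is recursively saturated and $M \models \Gamma^k$ for all $k \in \omega$, then $M \models \Gamma$.
\item If an $\Linf$-sentence $\varphi$ has the same countable models as $\Gamma$, then it has the same models as $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), an induction on $\alpha$ shows that $\Gamma^\alpha_n$ holds at every position of $n$ rounds from which II has a winning strategy.

For (b), suppose that a position $p$ satisfies $\Gamma^k_n$ for all $k \in \omega$, and that I plays $a$. Then $\{ \Gamma^k_{n+1}(p,a,y) \mid k \in \omega \}$ is c.e.\ and finitely satisfiable, and II can answer with a realization. Playing in this way, II keeps all positions legal.

For (c), let $M$ be any structure, and let $\sigma$ be a winning strategy on $M$ for one of the two players. Take a countable $N \subseteq M$ which is closed under $\sigma$ and is elementary in $M$ for a countable fragment containing $\varphi$ and all first-order formulas. Then $\sigma$ is winning on $N$ for the same player. Hence
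\[ M \models \Gamma \iff N \models \Gamma \iff N \models \varphi \iff M \models \varphi. \qedhere \]
\end{proof}

\begin{lemma}\label{lemmabounded}
Let $\Gamma$ be a game sentence, and let $A \subseteq \Mod(\L)$ be a $\Sigma^1_1$ set containing no model of $\Gamma$. Then there is $\alpha < \ock$ such that $A$ contains no model of $\Gamma^\alpha$.
\end{lemma}

\begin{proof}
Let $S$ be the set of indices of computable linear orders $D$ for which there are $M \in A$ and sets $W_d$ ($d \in D$) of legal positions on $M$ such that:
\begin{itemize}
\item the empty position belongs to every $W_d$;
\item if $p \in W_d$, $d' <_D d$ and $a \in M$, then $(p,a,b) \in W_{d'}$ for some $b \in M$.
\end{itemize}
The set $S$ is $\Sigma^1_1$. If such a $D$ had an infinite descending sequence $d_0, d_1, \dotsc$, then II would win on $M$ by keeping the position after $n$ rounds inside $W_{d_n}$. So $S$ contains only indices of well-orders, and by $\Sigma^1_1$-boundedness there is $\alpha < \ock$ greater than all their order types.

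Suppose that some $M \in A$ satisfies $\Gamma^\alpha$, and let $D$ be a computable well-order of type $\alpha$. For $d \in D$ of rank $\beta$, let $W_d$ consist of the positions which satisfy the appropriate $\Gamma^\beta_n$. These sets show that the indices of $D$ are in $S$, contrary to the choice of $\alpha$.
\end{proof}

The next two lemmas let us pass from pseudo-elementary classes to game sentences and back.

\begin{lemma}[Svenonius]\label{lemmasvenonius}
Let $\Theta$ be a c.e.\ theory in a computable language containing $\L \cup \{ U \}$, and let $\K$ be the class of $\L$-structures induced on $U$ in models of $\Theta$. Then there is a game sentence whose countable models are exactly the countable members of $\K$.
\end{lemma}

\begin{proof}
After adding Skolem functions we may assume that $\Theta$ is universal. List effectively all terms in the variables $x_0,x_1, \dotsc$ as $t_0,t_1, \dotsc$, so that $t_n$ involves at most $x_0, \dotsc, x_n$. Treating the $x_n$ and $y_n$ as constants, let
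\[ \Sigma = \Theta \cup \{ U(x_n) \mid n \in \omega \} \cup \{ U(t_n) \to y_n = t_n \mid n \in \omega \}. \]
The quantifier-free $\L$-formulas in the $x_i,y_i$ which follow from $\Sigma$ form a c.e.\ set. Let $\psi_n$ be the conjunction of those which are enumerated by stage $n$ and involve only variables of index less than $n$. This defines $\Gamma$.

Suppose that $M$ is induced on $U$ in $N \models \Theta$. At round $n$, let II play $t_n^N(a_0, \dotsc, a_n)$ if this element is in $M$, and $a_0$ otherwise. Every resulting run satisfies $\Sigma$ in $N$, so II wins.

Conversely, let $M \models \Gamma$ be countable. Consider a run, won by II, in which I lists all of $M$. Let $\Delta$ be the set of quantifier-free $\L$-formulas true of this run. It is closed under conjunction, and $\Sigma$ refutes none of its members, so $\Sigma \cup \Delta$ has a model. In this model, the $x_n$ generate a substructure $N$ for the language of $\Theta$, and $N \models \Theta$. An element of $U^N$ is the value of some $t_n$, hence of $y_n$, and hence of some $x_m$ because $b_n$ was listed by I. Therefore $a_n \mapsto x_n$ is an isomorphism of $M$ with the structure induced on $U^N$.
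\end{proof}

We will use the following theorem of Craig and Vaught \cite{craigvaught}, which refines a result of Kleene: the models of a c.e.\ theory in a finite language form a $\PC$ class, provided that they are all infinite.

\begin{lemma}\label{lemmaPC}
If a game sentence $\Gamma$ has no finite models, then its models form a $\PC$ class.
\end{lemma}

\begin{proof}
Add to $\L$ a constant $c$, a binary function symbol $*$ and a unary function symbol $s$. Define terms $u_0 = c * x_0$ and $u_{n+1} = u_n * x_{n+1}$, and let $\Theta$ consist of the sentences
\[ \forall x_0 \dotsm \forall x_{n-1} \, \psi_n(x_0, s(u_0), \dotsc, x_{n-1}, s(u_{n-1})) \qquad (n \in \omega). \]
In a model of $\Theta$, the terms $s(u_n)$ give a winning strategy for II. Conversely, let $M \models \Gamma$. Since $M$ is infinite, we can interpret $*$ as an injection whose range omits $c$. Then $(a_0, \dotsc, a_n) \mapsto u_n(a_0, \dotsc, a_n)$ is injective on the set of all nonempty finite sequences from $M$, so we can choose $s$ to code a winning strategy. Thus the models of $\Gamma$ are the reducts of the models of $\Theta$, and the Craig--Vaught theorem applies to $\Theta$.
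\end{proof}

\section{The main result}\label{sectionmain}

We begin by characterizing traces. To define a $\Sigma^1_1$ set by a first-order theory, one would like to add a copy of $\omega$ and a witnessing function. First-order axioms cannot prevent this copy from being nonstandard, and then the witness is worthless. However, we can arrange that in this case the structure is recursively saturated. That nonstandard integers produce recursive saturation is a familiar phenomenon (see \cite{barwiseschlipf}); here we use it to control all the unintended models at once.

\begin{theorem}\label{theortraces}
Let $C \subseteq \Mod(\L)$ be invariant under isomorphism. The following are equivalent:
\begin{enumerate}[i)]
\item $C$ is the trace of a $\PC'$ class;
\item $C$ is $\Sigma^1_1$, and there is a c.e.\ first-order $\L$-theory $T$, true in all members of $C$, such that every recursively saturated model of $T$ in $\Mod(\L)$ belongs to $C$;
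\item $C$ is the trace of the class of models of a game sentence.
\end{enumerate}
If these conditions hold, then $C$ is the trace of a $\PC$ class $\K$ with no finite members such that $\K$ is $\Linf$-elementary if and only if $C$ is Borel.
\end{theorem}

\begin{proof}
The implication i) $\Rightarrow$ iii) follows from Lemma \ref{lemmasvenonius}.

Assume that $\Gamma$ witnesses iii). The existence of a winning strategy for II is a $\Sigma^1_1$ condition, so ii) holds with $T = \{ \Gamma^k \mid k \in \omega \}$ by parts (a) and (b) of Lemma \ref{lemmabasic}. Next, conjoin to each $\psi_n$ the statement that there are at least $n$ elements. This removes the finite models and does not change the trace. By Lemma \ref{lemmaPC}, the models of the new game sentence form a $\PC$ class $\K$, which gives i). If $\K$ is $\Linf$-elementary then $C$ is Borel. If $C$ is Borel, then there is an $\Linf$-sentence with trace $C$ and no finite models, and this sentence axiomatizes $\K$ by Lemma \ref{lemmabasic}(c). This proves the last assertion of the theorem.

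It remains to prove ii) $\Rightarrow$ iii). By the normal form for $\Sigma^1_1$ sets, there is a computable set $R$ of pairs $(s,\sigma)$, where $s$ is an $\L$-structure with domain $\{ 0, \dotsc, n-1 \}$ for some $n \geq 1$ and $\sigma \in \omega^n$, such that
\[ M \in C \iff \exists f \in \omega^\omega \; \forall n \geq 1 \; (M \restriction n, f \restriction n) \in R. \]
Let $\delta_s(v_0, \dotsc, v_{n-1})$ be the conjunction of the atomic diagram of $s$. Fix also an effective list $\langle p_k(\bar{x}_k,y) \mid k \in \omega \rangle$ of all c.e.\ sets of $\L$-formulas with a specified finite list of free variables. Let $\chi_{k,n}(\bar{x}_k,y)$ be the conjunction of the formulas enumerated into $p_k$ in the first $n$ steps, with $\chi_{k,0}$ being $y = y$.

Add to $\L$ a binary relation symbol $\prec$, constants $c_n$ for $n \in \omega$, a unary function symbol $f$, and function symbols $g_k$ of arity $1 + |\bar{x}_k|$ for $k \in \omega$. Let $\Theta$ be the c.e.\ theory with the following axioms:
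\begin{enumerate}[(1)]
\item the sentences of $T$;
\item $\prec$ is a strict linear order, and for each $n$,
\[ \forall v \, \Bigl( v \prec c_n \leftrightarrow \bigvee_{i<n} v = c_i \Bigr); \]
\item for each $n \geq 1$ and each pair $(s,\sigma) \notin R$ of length $n$,
\[ \neg \Bigl( \delta_s(c_0, \dotsc, c_{n-1}) \wedge \bigwedge_{i<n} f(c_i) = c_{\sigma(i)} \Bigr); \]
\item for all $k$ and $n$,
\[ \forall v \, \forall \bar{x}_k \, \bigl( c_n \preceq v \wedge \exists y \, \chi_{k,n}(\bar{x}_k,y) \; \to \; \chi_{k,n}(\bar{x}_k, g_k(v,\bar{x}_k)) \bigr). \]
\end{enumerate}

\begin{claim}
Every $M \in C$ has an expansion to a model of $\Theta$.
\end{claim}

\begin{proof}[Proof of the Claim]
Interpret $\prec$ as the usual order of $\omega$, $c_n$ as $n$, and $f$ as a witness to $M \in C$. Then (1)--(3) hold. Given $k$, $m$ and $\bar{a}$, let $j \leq m$ be the largest number for which $\chi_{k,j}(\bar{a},y)$ has a solution in $M$, and let $g_k(m,\bar{a})$ be such a solution. If $n \leq m$ and $\chi_{k,n}(\bar{a},y)$ has a solution, then $n \leq j$, so $\chi_{k,j}$ implies $\chi_{k,n}$. This gives (4).
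\end{proof}

\begin{claim}
The $\L$-reduct of every countable $N \models \Theta$ is isomorphic to a member of $C$.
\end{claim}

\begin{proof}[Proof of the Claim]
By (2) the $c_n$ are distinct, so $N$ is infinite. Suppose first that they exhaust $N$, and identify $c_n$ with $n$. Then the reduct is some $M \in \Mod(\L)$, and $f^N \in \omega^\omega$. By (3) we have $(M \restriction n, f^N \restriction n) \in R$ for all $n \geq 1$, so $M \in C$.

Suppose instead that some $v \in N$ is different from all the $c_n$. By (2), $c_n \prec v$ for every $n$. If $p_k(\bar{a},y)$ is finitely satisfiable in $N$, then by (4) the element $g_k(v,\bar{a})$ satisfies $\chi_{k,n}(\bar{a},y)$ for every $n$, and hence realizes $p_k(\bar{a},y)$. So the reduct is a recursively saturated model of $T$, and its copies with domain $\omega$ belong to $C$ by ii).
\end{proof}

By the two claims, Lemma \ref{lemmasvenonius} applied to $\Theta \cup \{ \forall v \, U(v) \}$ gives a game sentence witnessing iii).
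\end{proof}

To solve the Problem, we apply Theorem \ref{theortraces} to a theory which has only one countable recursively saturated model. For linear orders $A$ and $B$, let $A \cdot B$ be the order obtained by replacing each point of $B$ with a copy of $A$. The \emph{Harrison order} is
\[ H = \ock \cdot (1 + \QQ), \]
and by \cite{harrison} it has a computable copy. Write $M \equiv_\alpha N$ if $M$ and $N$ satisfy the same $\L_{\infty \omega}$-sentences of quantifier rank at most $\alpha$. We use the back-and-forth description of $\equiv_\alpha$ and the following fact, both due to Karp \cite{karp}.

\begin{lemma}[Karp]\label{lemmakarp}
If $A$ and $B$ are linear orders with a least element, then $\omega^\alpha \cdot A \equiv_\alpha \omega^\alpha \cdot B$ for every ordinal $\alpha$.
\end{lemma}

\begin{proof}
We use induction on $\alpha$. By symmetry, it is enough to find, for each $\beta < \alpha$ and $a \in \omega^\alpha \cdot A$, a point $b \in \omega^\alpha \cdot B$ such that the open intervals below $a$ and $b$ are $\equiv_\beta$-equivalent, and so are the open intervals above them. For $\beta = 0$ any $b$ will do, so let $\beta > 0$.

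Write $\alpha = \beta + \gamma$, and put $A' = \omega^\gamma \cdot A$ and $B' = \omega^\gamma \cdot B$. The two orders are then $\omega^\beta \cdot A'$ and $\omega^\beta \cdot B'$, and $a = (\xi,a')$ with $\xi < \omega^\beta$ and $a' \in A'$. Let $b = (\xi,b')$, where $b'$ is the first element of $B'$ if $a'$ is the first element of $A'$, and is the second element of $B'$ otherwise. The lower intervals are
\[ \omega^\beta \cdot A'_{<a'} + \xi \qquad \text{and} \qquad \omega^\beta \cdot B'_{<b'} + \xi, \]
where $A'_{<a'}$ and $B'_{<b'}$ either are both empty or both have a least element. The upper intervals are isomorphic to $\omega^\beta \cdot A'_{\geq a'}$ and $\omega^\beta \cdot B'_{\geq b'}$. The inductive hypothesis, and the fact that ordered sums preserve $\equiv_\beta$, give the result.
\end{proof}

\begin{theorem}\label{theorcounter}
There is a class $\K$ of linear orders such that:
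\begin{enumerate}[(a)]
\item $\K$ is both $\PC$ and $\Linf$-elementary;
\item up to isomorphism, the countable members of $\K$ are $\ZZ \cdot \QQ$ and $\ZZ \cdot H$;
\item $\K$ is not axiomatized by any set of $\L_{\infty \omega}$-sentences of quantifier rank at most $\ock$.
\end{enumerate}
In particular, $\K$ is not axiomatized by a computable $\bigwedge$-sentence, nor by any set of computable infinitary sentences.
\end{theorem}

\begin{proof}
Let $C$ be the set of orders with domain $\omega$ which are isomorphic to $\ZZ \cdot \QQ$ or to $\ZZ \cdot H$. It is $\Sigma^1_1$ because both orders have computable copies, and it is Borel because every isomorphism class is Borel.

Let $T$ be the finite theory of linear orders in which every point has an immediate predecessor and an immediate successor. The models of $T$ are the orders $\ZZ \cdot A$, where $A$ is recovered by identifying points at finite distance. Suppose that $\ZZ \cdot A$ is countable and recursively saturated. Realizing the types which say that $y$ is infinitely far above $a$, or infinitely far below $a$, we see that $A$ has no endpoints. If $a < b$ are infinitely far apart, the type which says that $y$ lies between them and is infinitely far from both is finitely satisfiable, so $A$ is dense. Hence $A \cong \QQ$. Thus $C$ satisfies condition ii) of Theorem \ref{theortraces}, and that theorem gives a class $\K$ satisfying (a) and (b).

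For (c), let $\delta = \ock$, so that $\omega^\delta = \delta$. By Lemma \ref{lemmakarp},
\[ H = \omega^\delta \cdot (1 + \QQ) \equiv_\delta \omega^\delta \cdot 1 = \delta. \]
It follows that $\ZZ \cdot H \equiv_\delta \ZZ \cdot \delta$: in the back-and-forth game, copy the $\ZZ$-coordinate of each move, and choose the other coordinate by a winning strategy for $H$ and $\delta$. But $\ZZ \cdot \delta \notin \K$, because $\delta$ is well-ordered while $\QQ$ and $H$ are not. This proves (c). The last assertion follows because computable infinitary sentences have computable quantifier rank.
\end{proof}

The next result identifies the classes for which the Problem does have a positive answer. Its proof is an effective form of the approximation argument of \cite{vaught1}, and the implication ii) $\Rightarrow$ i) is the effective counterpart of the main theorem of \cite{bcdh}.

\begin{theorem}\label{theoreffective}
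For a $\PC'$ class $\K$, the following are equivalent:
\begin{enumerate}[i)]
\item $\K$ is axiomatized by a computable $\bigwedge$-sentence;
\item $\K$ is axiomatized by a computable infinitary sentence;
\item $\K$ is $\Linf$-elementary and its trace is $\Delta^1_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly i) implies ii), and ii) implies iii) because computable infinitary sentences define hyperarithmetical subsets of $\Mod(\L)$.

Assume iii), and let $\Gamma$ be given by Lemma \ref{lemmasvenonius}. The set $\Mod(\L) \setminus \K$ is $\Sigma^1_1$ and contains no model of $\Gamma$. By Lemma \ref{lemmabounded}, it contains no model of $\Gamma^\alpha$ for some $\alpha < \ock$, which we may take to be infinite. So every countably infinite model of $\Gamma^\alpha$ is in $\K$, and by Lemma \ref{lemmabasic}(b) so is every finite one. Conversely, every countable member of $\K$ satisfies $\Gamma^\alpha$ by Lemma \ref{lemmabasic}(a). Since $\K$ is $\Linf$-elementary, it follows that the computable $\bigwedge$-sentence $\Gamma^\alpha$ axiomatizes $\K$.
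\end{proof}

As a consequence, the example of Theorem \ref{theorcounter} is as small as possible.

\begin{corollary}\label{corone}
Let $\K$ be an $\Linf$-elementary $\PC'$ class with at most one countably infinite member up to isomorphism. Then $\K$ is axiomatized by a computable $\bigwedge$-sentence.
\end{corollary}

\begin{proof}
By Theorem \ref{theoreffective} it suffices to show that the trace $C$ of $\K$ is $\Delta^1_1$, and we may assume $C \neq \emptyset$. Let $T$ be as in Theorem \ref{theortraces}, and let $C'$ be the set of recursively saturated models of $T$ in $\Mod(\L)$. Then $C'$ is a nonempty invariant subset of the isomorphism class $C$, so $C' = C$. But $C'$ is hyperarithmetical, since it is defined by a computable infinitary sentence.
\end{proof}

\begin{remark}
The proof of Theorem \ref{theortraces} relativizes to any real $z$, if in Lemma \ref{lemmaPC} we keep the theory $\Theta$ instead of replacing it with a single sentence. So an invariant set $C \subseteq \Mod(\L)$ is the trace of a $\PC_\Delta$ class if and only if it is analytic and, for some $z$, it contains all $z$-recursively saturated models in $\Mod(\L)$ of the first-order theory of $C$.
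\end{remark}

\section{Allowing noncomputable axioms}\label{sectionrank}

There are only countably many $\PC'$ classes, so some countable ordinal bounds the complexity of the axioms needed for those which are $\Linf$-elementary. We now find the least such bound. For an $\Linf$-elementary class $\K$, let $\rk(\K)$ be the least $\alpha \geq 1$ such that $\K$ is axiomatized by an infinitary $\Pi_\alpha$ sentence. For a Borel set $A$, let $\rk(A)$ be the least $\alpha \geq 1$ such that $A \in \boldsymbol{\Pi}^0_\alpha$. Put
\[ \gamma^1_2 = \sup \{ \rk(A) \mid A \subseteq 2^\omega \text{ is both } \Sigma^1_1 \text{ and Borel} \}. \]
This ordinal was studied by Kechris, Marker and Sami \cite{kms}, who work with the complements of these sets. They showed in particular that it lies above all $\Delta^1_2$ ordinals.

\begin{proposition}\label{propcoding}
For every $\Sigma^1_1$ set $A \subseteq 2^\omega$ there is a $\PC$ class $\K_A$, consisting of linear orders with one unary predicate, such that $A$ is a continuous preimage of the trace of $\K_A$, and $\K_A$ is $\Linf$-elementary if and only if $A$ is Borel.
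\end{proposition}

\begin{proof}
If $M = (\omega, <^M, P^M)$ has order type $\omega$, let $r(M) \in 2^\omega$ be the sequence whose $n$-th term is $1$ exactly when the $n$-th element of $M$ is in $P^M$. Let $C_A$ be the set of linearly ordered $M$ such that either $M$ does not have order type $\omega$, or it does and $r(M) \in A$. The map $r$ and its domain are arithmetical. Hence $C_A$ is an invariant $\Sigma^1_1$ set, and it is Borel if $A$ is. Conversely, $A$ is the preimage of $C_A$ under the computable map $x \mapsto (\omega, <, x^{-1}(1))$.

A recursively saturated order cannot have type $\omega$, since it would then contain a point with infinitely many predecessors. So $C_A$ satisfies condition ii) of Theorem \ref{theortraces}, with $T$ the theory of linear orders, and that theorem provides $\K_A$.
\end{proof}

For example, the set $A$ of non-hyperarithmetical reals is $\Sigma^1_1$ and co-countable, but not $\Delta^1_1$. By Theorem \ref{theoreffective}, the corresponding class $\K_A$ is another counterexample to the Problem, this time with a trace of finite Borel rank.

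\begin{theorem}\label{theorbound}
The supremum of $\rk(\K)$, as $\K$ ranges over the $\Linf$-elementary $\PC'$ classes in finite relational languages, is $\gamma^1_2$. The same holds for $\PC$ classes.
\end{theorem}

\begin{proof}
We use Vaught's refinement \cite{vaught2} of the Lopez-Escobar theorem: for $1 \leq \alpha < \omega_1$, an invariant subset of $\Mod(\L)$ is $\boldsymbol{\Pi}^0_\alpha$ if and only if it is defined by a $\Pi_\alpha$ sentence.

If $A$ is $\Sigma^1_1$ and Borel, then $\K_A$ is an $\Linf$-elementary $\PC$ class with $\rk(\K_A) \geq \rk(A)$, by Proposition \ref{propcoding}. This gives the lower bound.

For the upper bound, let $\K$ be an $\Linf$-elementary $\PC'$ class. Its trace is $\Sigma^1_1$ and Borel, so it is defined by a $\Pi_\alpha$ sentence $\varphi$ for some $\alpha \leq \gamma^1_2$. Let $\mathrm{Fin}$ be the $\Sigma_2$ sentence saying that the domain is finite. For each finite structure $F$, let $\sigma_F$ be the first-order $\exists\forall$ sentence which describes $F$ up to isomorphism. Then
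\[ (\mathrm{Fin} \vee \varphi) \wedge \bigwedge \{ \neg \sigma_F \mid F \text{ is finite and } F \notin \K \} \]
has the countable members of $\K$ as its countable models, and therefore axiomatizes $\K$. Hence $\rk(\K) \leq \max \{ \alpha, 3 \} \leq \gamma^1_2$.
\end{proof}

Proposition \ref{propcoding} also shows that the mere existence of an infinitary axiom can depend on the set-theoretic universe.

\begin{corollary}\label{corindependent}
There is a first-order sentence whose $\PC$ class is, provably in ZFC, $\Linf$-elementary if and only if $\omega_1^L$ is countable. In particular, if ZFC is consistent then it does not decide whether this class is $\Linf$-elementary.
\end{corollary}

\begin{proof}
By a theorem of Guaspari, Kechris and Sacks (see \cite{kechristhin}), the set $C_1 = \{ x \in 2^\omega \mid x \in L_{\omega_1^x} \}$ is $\Pi^1_1$, has no perfect subset, and has the cardinality of $\omega_1^L$. By the perfect set theorem, $C_1$ is Borel if and only if $\omega_1^L$ is countable. Take the sentence defining $\K_A$ for $A = 2^\omega \setminus C_1$; all our constructions are effective, so it is obtained explicitly from a $\Sigma^1_1$ definition of $A$. Finally, $\omega_1^L$ is uncountable in $L$ and countable in a forcing extension of $L$.
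\end{proof}

The classes $\K_A$ have continuum many countable members, while the class of Theorem \ref{theorcounter} has only two. We do not know whether the two constructions can be combined.

\begin{question}
What is the supremum of $\rk(\K)$ over the $\Linf$-elementary $\PC$ classes which have only countably many countable members up to isomorphism?
\end{question}

\end{document}
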